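\documentclass[authoryear,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\begin{frontmatter}
\title{A sharp limit on detecting chaos in a complex system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that a large sampling step can hide chaos from the standard diagnostic methods, even in a long noise-free sequence. The corresponding limit for all possible methods is determined here. For an exponentially mixing attractor of dimension $D$ and entropy $K$, seen through an unknown observable with $r$ bounded derivatives, the critical length of a sequence sampled with step $\Delta t$ is $N=\exp[(1+o(1))DK\Delta t/r]$ as $\Delta t\to\infty$. Above this length, a single test that knows nothing about the system separates the sequence from every stochastic one with bounded conditional densities and a small fraction of outliers. Below it, an arbitrarily small smooth change of the observable makes the noise-free sequence coincide with white noise at all but an arbitrarily small fraction of its entries. No such test is then possible, even if the equations are known. The critical measurement error is shown to be $\exp[-(1+o(1))K\Delta t]$.
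\end{abstract}
\end{frontmatter}

\section{Introduction}

Whether an irregular signal is chaotic or stochastic must usually be decided from one scalar sequence. Petkov (2013) applied false nearest neighbors, the correlation integral, Lyapunov spectra and surrogate data to noise-free solutions of the 3D Lorenz and 7D Chang--Shirer systems. The sequences satisfied the length condition of Eckmann and Ruelle (1992). Nevertheless, several components of the 7D system looked stochastic, and their number grew when the sampling step was raised from 0.01 to 0.5. That finding concerns four methods and two systems. It leaves open whether a better method would succeed, and which properties of a system set the step at which chaos is lost.

The closest quantitative work is that of Olbrich and Kantz (1997) and Cencini et al. (2000), which uses the scale-dependent entropy reviewed by Gaspard and Wang (1993). The idea that determinism becomes visible only below a length scale governed by the entropy, so that entropy and dimension together set the data requirement, is due to these authors. Their estimates are heuristic and concern the counting of neighbors in a reconstructed space. Rigorous results address other questions. Embedding theorems (Takens, 1981; Bara\'nski et al., 2020) do not bound the length of the sequence. Theorems on the observational equivalence of chaotic and stochastic processes (Ornstein and Weiss, 1991; Werndl, 2009) concern observations of finite accuracy. New discriminating methods continue to appear (Choi et al., 2026; Tanweer and Khasawneh, 2026), but matching necessary and sufficient conditions valid for all methods do not seem to have been obtained.

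The present study proves such conditions. For a sequence of length $N$ with measurement errors of size at most $\varepsilon$, the critical sampling step is asymptotically
\begin{equation}\label{main}
\Delta t_c=\frac1K\,\min\Bigl\{\frac rD\ln N,\ \ln\frac1\varepsilon\Bigr\}.
\end{equation}
Here $K$ is the sum of the positive Lyapunov exponents, $D$ is the dimension of the attractor, and $r$ is the number of derivatives of the observable that are under control. The constants in Eq.~(\ref{main}) are exact for each individual system satisfying the assumptions of Section~3. The first term remains in force for perfectly noise-free data.

\section{Methods used in the present study}

This section recalls the invariants that enter the result, states the facts taken from ergodic theory, and defines the test. Distances are measured in the Chebyshev metric. The letter $C$ denotes constants independent of the sampling step and of the length of the sequence.

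\subsection{Lyapunov spectrum and dimension of the attractor}

Let $r\ge2$ be an integer, $f$ a $C^r$ diffeomorphism of the torus $\T^d$, and $\mu$ an ergodic invariant probability measure. Bounded attractors of differential equations are included: one cuts off the vector field outside a large cube and takes the time-one map. The Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_d$, and it is assumed throughout that
\[
K=\sum_i\max(\lambda_i,0)>0 .
\]
For a matrix $A$ with singular values $s_i$, put $V(A)=\prod_i\max(1,s_i)$. The Oseledets theorem and bounded convergence give
\begin{equation}\label{osel}
L^{-1}\ln V(Df^L)\to K\quad\text{in }L^1(\mu).
\end{equation}
The measure has dimension $D$ if $\ln\mu(B(x,\rho))/\ln\rho\to D$ as $\rho\to0$ for almost every $x$. The return time is $\tau_\rho(x)=\min\{t\ge1:|f^tx-x|<\rho\}$.

\subsection{Partition into pieces of unstable manifolds}

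There is a measurable partition $\xi$ with the following properties, where $\xi_t=f^{-t}\xi$ and partitions are identified with their $\sigma$-algebras (Ledrappier and Strelcyn, 1982; Ledrappier and Young, 1985, Lemma 3.1.1, Corollary 5.3 and Theorem B).
\begin{enumerate}
\item[(P1)] The $\xi_t$ increase with $t$ and generate the whole $\sigma$-algebra.
\item[(P2)] For almost every $x$ and every $x'$ in its atom $\xi(x)$, one has $\limsup_{t\to\infty}t^{-1}\ln|f^{-t}x-f^{-t}x'|<0$.
\item[(P3)] $H(\xi_L|\xi_0)=Lh_{KS}$, where $h_{KS}$ is the Kolmogorov--Sinai entropy.
\item[(P4)] $\bigcap_t\xi_t$ is the Pinsker $\sigma$-algebra. In particular, it is trivial if the system has the Kolmogorov property.
\end{enumerate}
One may regard $\xi_t$ as the information produced up to time $t$.

\subsection{Local perturbations of an observable}\label{bumps}

Fix $\beta\in(0,1)$ and divide $\T^d$ into cubes $Q$ of side $1/M$. The \emph{core} of $Q$ is the concentric cube of side $(1-\beta/d)/M$. The cores fill at least a fraction $1-\beta$ of the volume. Averaging over translations of the grid therefore gives a position in which they carry $\mu$-measure at least $1-\beta$. Rescaling a fixed function gives smooth functions $\psi_Q$, supported inside $Q$ and equal to 1 on its core, with $\|\psi_Q\|_{C^r}\le CM^r$.

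\subsection{Compression test}\label{test}

The test searches for a short description of the data by a piecewise polynomial model. It follows the minimum description length principle (Rissanen, 1978) and the link between entropy and orbit complexity (Brudno, 1983). Let $N$ be the length of the sequence and let the integer $n$ be the sampling step. A \emph{description} consists of the following successive choices.
\begin{enumerate}
\item Five integers $d,r,J,p,p'$ are chosen from $\{1,\dots,n^2\}$. They define a grid of spacing $\varepsilon=2^{-p}$ in $\T^d$ and a division of $\T^d$ into cubes of side $\delta=2^{-p'}$.
\item A number between 0 and $\delta^{-d}$ is chosen, followed by a list of that many cubes. Each listed cube receives $J$ polynomial maps $\Phi_1,\dots,\Phi_J$ and one scalar polynomial, all of degree less than $r$ in coordinates centred in the cube. The coefficients are multiples of $\varepsilon$ of modulus at most $1/\varepsilon$.
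\item An initial grid point is chosen, followed by $N$ rounds of $J$ moves. Each move begins with a choice between two types. A \emph{restart} selects any grid point. A \emph{regular} move is available if the current point $u$ lies in a listed cube. As the $j$th move of a round, it selects a grid point in
\begin{equation}\label{move}
\Phi_j(u)+A[-\varepsilon,\varepsilon]^d+[-n\varepsilon,n\varepsilon]^d\pmod 1,
\end{equation}
where $A$ is the linear part of the map $\Phi_j$ of that cube.
\end{enumerate}
After each round, the description outputs the value of the scalar polynomial at the current point, or 0 if its cube is not listed.

The \emph{cost} of a description is the sum, over all choices, of the logarithm of the number of alternatives. The numbers $e^{-\text{cost}}$ are the probabilities of the descriptions under uniform random choices. Hence at most $e^\ell$ descriptions have cost at most $\ell$.

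For $0<\alpha\le1/10$, the test $\mathcal T_\alpha$ answers ``deterministic'' if there is a description with $\varepsilon\le e^{-\sqrt n}$ and cost at most $(1-3\alpha)N\ln(1/\varepsilon)$ whose output is within $n\varepsilon$ of the data at all but $\alpha N$ entries. Otherwise it answers ``stochastic''. The search is finite and uses no information about the system.

\section{Sequences considered in the analysis}

The sampling step is $\Delta t=n$ iterations of $f$. All limits refer to $n\to\infty$, with $N$ allowed to depend on $n$. A \emph{deterministic sequence} is
\[
y_k=h(x_k),\qquad x_k=f^{kn}x,\qquad k=1,\dots,N,
\]
where $x$ has law $\mu$ and the observable $h:\T^d\to\mathbb R$ is $C^r$.

A \emph{stochastic sequence} of class $\mathcal N(\sigma,\alpha)$ is obtained as follows. Take random variables $W_1,\dots,W_N$ such that the conditional density of each, given the preceding ones, is at most $1/\sigma$. Then alter at most $\alpha N$ of them in any way. The class contains white noise and linear or nonlinear autoregressions with innovation density at most $1/\sigma$, with a fraction $\alpha$ of outliers allowed.

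The following assumptions on the system are used.
\begin{enumerate}
\item[(H1)] $\mu$ has dimension $D>0$.
\item[(H2)] Pesin's formula $h_{KS}=K$ holds.
\item[(H3)] $(f,\mu)$ has the Kolmogorov property.
\item[(H4)] $\liminf_{\rho\to0}\ln\tau_\rho(x)/\ln(1/\rho)\ge D$ for almost every $x$.
\end{enumerate}
All four hold for an exponentially mixing Sinai--Ruelle--Bowen (SRB) measure of dimension $D$. Indeed, SRB measures satisfy (H2) (Ledrappier and Strelcyn, 1982). Exponentially mixing ones are Bernoulli (Maldonado, 2025), which gives (H3); for flows see also Luo and Yang (2026). For a Lipschitz map with positive entropy and superpolynomial decay of correlations, the lower limit in (H4) equals the lower pointwise dimension (Saussol, 2006).

The dimension exists whenever no exponent vanishes (Barreira et al., 1999), so every mixing uniformly hyperbolic attractor is covered. The classical Lorenz attractor carries an exponentially mixing SRB measure (Tucker, 2002; Ara\'ujo et al., 2009; Ara\'ujo and Melbourne, 2016). For attractors of Lorenz type, (H1) is proved by Ara\'ujo et al. (2014) under mild conditions on the eigenvalues at the equilibria. If the dimension does not exist, the proof of Theorem~\ref{detect} below holds with $D$ any upper bound for the upper pointwise dimension.

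\section{Results and discussion}

\subsection{Critical length of the sequence}

\begin{theorem}[Detection]\label{detect}
Let $0<\gamma\le1$ and $0<\alpha\le\gamma/10$.

\textup{(i)} For every $\sigma>0$, the probability that $\mathcal T_\alpha$ answers ``deterministic'' tends to 0, uniformly over $\mathcal N(\sigma,\alpha)$ and over $N$.

\textup{(ii)} Assume \textup{(H1)} and $\ln N\ge(1+\gamma)DKn/r$. For a deterministic sequence, the probability that $\mathcal T_\alpha$ answers ``deterministic'' tends to 1, uniformly over $h$ in any bounded subset of $C^r$. This remains true if each entry carries an arbitrary error of size at most $e^{-(1+\gamma)Kn}$.
\end{theorem}

Call a random sequence \emph{$(\beta,\sigma)$-white} if it can be coupled with independent, identically distributed variables of density at most $1/\sigma$ so that the expected fraction of unequal entries is at most $\beta$. The remaining entries agree exactly, as real numbers.

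\begin{theorem}[Masking]\label{mask}
Assume \textup{(H2)} and \textup{(H3)}. Let $h_0\in C^r$, $0<\gamma<1/2$ and $\beta>0$. There is $\sigma>0$ such that, for all large $n$, some observable $h$ with $\|h-h_0\|_{C^r}\le\beta$ has the following properties.

\textup{(i)} Let $\varepsilon=e^{-(1-\gamma)Kn}$, and let the errors $\eta_k$ be uniform on $[-\varepsilon,\varepsilon)$ and independent of each other and of $x$. Then $Y_k=h(x_k)+\eta_k$ is $(\beta,\sigma)$-white for every $N$.

\textup{(ii)} Assume also \textup{(H4)} and $\ln N\le(1-2\gamma)DKn/r$. There is a random smooth function $\varphi$, independent of $x$ and with $\|\varphi\|_{C^r}\le\beta$, such that the noise-free sequence $(h+\varphi)(x_k)$ is $(\beta,\sigma)$-white.
\end{theorem}

In part (ii) the observable is drawn once, before the measurement begins, and does not change with time.

To compare the two theorems, fix $h_0$. The risk of a test is its largest error probability over deterministic sequences with $\|h-h_0\|_{C^r}\le1$, plus its largest error probability over $\mathcal N(\sigma,\alpha)$. Let $\mathcal R_n(\sigma,\alpha)$ be the infimum of the risk over all tests, including those that know $f$, $\mu$ and $h_0$. Tossing a coin has risk 1.

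\begin{corollary}
Assume \textup{(H1)--(H4)}, $0<\gamma<1$ and $0<\alpha\le\gamma/10$. Then
\begin{align*}
\ln N\ge(1+\gamma)DKn/r&\ \Longrightarrow\ \lim_{n\to\infty}\mathcal R_n(\sigma,\alpha)=0\ \text{ for every }\sigma>0,\\
\ln N\le(1-\gamma)DKn/r&\ \Longrightarrow\ \lim_{\sigma\to0}\liminf_{n\to\infty}\mathcal R_n(\sigma,\alpha)=1.
\end{align*}
\end{corollary}

\begin{proof}
The first line is Theorem~\ref{detect}. For the second, apply Theorem~\ref{mask}(ii) with $\gamma/2$ and $\beta\le1/2$. By Markov's inequality, the deterministic sequence $y$ differs from a white noise $W$ in at most $\alpha N$ entries with probability at least $1-\beta/\alpha$. Put $z=y$ on this event and $z=W$ otherwise. Then $z\in\mathcal N(\sigma,\alpha)$ and $\Pr(z\ne y)\le\beta/\alpha$. Every test therefore has risk at least $1-\beta/\alpha$, and $\beta$ is arbitrary.
\end{proof}

The same argument with Theorem~\ref{mask}(i) shows that errors of size $e^{-(1-\gamma)Kn}$ defeat every test for every $N$. Errors of size $e^{-(1+\gamma)Kn}$ are harmless by Theorem~\ref{detect}(ii). These statements are the precise meaning of Eq.~(\ref{main}).

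\subsection{Detection above the critical length}

The proof combines the covering argument of Ruelle (1978) with the piecewise polynomial approximation of Kolmogorov and Tikhomirov (1959).

\begin{proof}[Proof of Theorem~\ref{detect}]
(i) One may assume $\sigma\le1$. If the answer is ``deterministic'', then $W$ is within $n\varepsilon$ of the output of an admissible description on at least $(1-2\alpha)N$ indices. For a fixed description and a fixed set of indices, successive conditioning bounds this probability by $(2n\varepsilon/\sigma)^{(1-2\alpha)N}$, once $n$ is so large that $2ne^{-\sqrt n}\le\sigma$. There are at most $2^N$ sets of indices, $n^2$ values of $\varepsilon$, and $\varepsilon^{-(1-3\alpha)N}$ admissible descriptions for each $\varepsilon$. The total probability is at most
\[
n^2\bigl(4ne^{-\alpha\sqrt n}/\sigma\bigr)^N\to0 .
\]

(ii) \emph{Parameters.} By the chain rule, there is $b>0$ such that all derivatives of $f^L$ of orders 1 to $r$ are bounded by $e^{bL/2}$ for every $L\ge1$. Fix $D'>D$ and an integer $J$ such that
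\[
b/J<K/r,\qquad D'\bigl((1+\gamma/2)K+b/J\bigr)<(1+\gamma)DK .
\]
Write $n=L_1+\dots+L_J$ with $|L_j-n/J|<1$, and put $F_j=f^{L_j}$ and $\Gamma=e^{bn/J}$. For large $n$, the number $\Gamma$ bounds the derivatives of every $F_j$ and the $C^r$ norm of $h$. Let $\varepsilon$ and $\delta$ be the largest powers of 2 satisfying
\[
\varepsilon\le e^{-(1+\gamma/2)Kn},\qquad \Gamma\delta^r\le\varepsilon .
\]
For large $n$, these choices give $\Gamma\le\varepsilon^{-1/r}$ and $\varepsilon\le\delta$. They also give $\Gamma\delta\to0$ and $\delta^{-D'}=o(N)$.

\emph{The list.} Let $S=\{x:\mu(B(x,\delta))\ge\delta^{D'}\}$. By (H1), $\mu(S)\to1$. A maximal family of disjoint $\delta$-balls centred in $S$ has at most $\delta^{-D'}$ members. Hence at most $C\delta^{-D'}$ cubes lie within distance $\delta$ of $S$. List these cubes. Assign to each the Taylor polynomials of degree $r-1$ of $F_1,\dots,F_J$ and $h$ at its centre, with coefficients rounded to multiples of $\varepsilon$. The parameters, the list and the initial point together cost $O(n\delta^{-D'})=o(nN)$.

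Within distance $\varepsilon$ of a listed cube, Taylor's formula gives
\begin{equation}\label{taylor}
|F_j-\Phi_j|\le C\varepsilon,\qquad \|DF_j-A\|\le C(\Gamma\delta+\varepsilon)\le1 .
\end{equation}
The scalar polynomial likewise approximates $h$ within $C\varepsilon$.

\emph{The moves.} Keep $u$ equal to a grid point nearest to the true state $x'$. If $x'\notin S$, make a restart, at cost $O(n)$. If $x'\in S$, then $u$ lies in a listed cube, and (\ref{taylor}) gives
\[
F_j(x')=\Phi_j(u)+A(x'-u)+O(\varepsilon).
\]
For large $n$, the grid point nearest to $F_j(x')$ thus belongs to the set (\ref{move}). This set lies in a rectangular box with sides $C(s_i+n)\varepsilon$, where $s_i$ are the singular values of $A$. It therefore contains at most $Cn^dV(A)$ grid points. By (\ref{taylor}), $V(A)\le CV(DF_j(x'))$. In either case, the cost of the move exceeds $KL_j$ by at most
\[
\bigl|\ln V(DF_j(x'))-KL_j\bigr|+C\ln n+Cn\,\mathbf 1_{\{x'\notin S\}} .
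\]
Since $x'$ has law $\mu$, Eq.~(\ref{osel}) shows that this quantity has mean $o(n)$. There are $JN$ moves and $J$ is fixed. By Markov's inequality, the total cost is at most $(1+o(1))KnN$ with probability tending to 1. This is admissible, because
\[
(1-3\alpha)(1+\gamma/2)\ge1+\gamma/20 .
\]

\emph{The output.} Whenever $x_k\in S$, the $k$th output is within $C\varepsilon\le n\varepsilon$ of the $k$th entry, including its measurement error. The probability that more than $\alpha N$ of the $x_k$ lie outside $S$ is at most $(1-\mu(S))/\alpha\to0$.
\end{proof}

\subsection{Distribution of a short block of measurements}

In this subsection and the next, (H2) and (H3) are assumed and $\varepsilon=e^{-(1-\gamma)Kn}$. The aim here is to show that $m$ successive measurements are almost independent in total variation, even when $\xi_0$ is known. Mixing gives independence at any fixed resolution.

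\begin{lemma}\label{mix}
For bounded measurable $g_1,\dots,g_m$,
\[
\E\Bigl[\prod_{k=1}^m g_k(x_k)\Bigm|\xi_0\Bigr]\to\prod_{k=1}^m\int g_k\,d\mu\quad\text{in }L^1(\mu).
\]
\end{lemma}

\begin{proof}
By (P1) and invariance of $\mu$, it suffices to treat functions $g_k$ that are $\xi_T$-measurable for a fixed $T\ge0$. The first $m-1$ factors are then $\xi_{(m-1)n+T}$-measurable. Given this $\sigma$-algebra, the last factor has conditional mean $\E[g_m|\xi_{T-n}]\circ f^{mn}$. By (P4) and the reverse martingale theorem, this tends to $\int g_m\,d\mu$ in $L^1$. Induction on $m$ completes the proof.
\end{proof}

The main difficulty is to exclude structure at all scales between a fixed one and the exponentially small $\varepsilon$. The next lemma says that each sample contributes more than one dimension throughout this range. The use of forward and backward iterates to estimate the mass of a ball goes back to Young (1982).

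\begin{lemma}\label{ball}
There is $a\in(0,1)$ with the following property. For every $\beta>0$ there are a set $G$ with $\mu(G)\ge1-\beta$ and a constant $C$ such that, for all $m$ and $n$ and almost every conditional measure $\nu=\mu(\cdot|\xi_0)$,
\begin{equation}\label{balls}
\nu\{x_k\in G\cap B(z_k,\rho_k),\ k=1,\dots,m\}\le\prod_{k=1}^mC\rho_k^{1+a}
\end{equation}
for all centres $z_k$ and all radii $\rho_k\ge\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Constants.} Let $e^b>1$ be a Lipschitz constant of $f^{-1}$. Put $c=\min\{\gamma/K,1/(2b)\}$ and $a=cK/2$. Fix $\kappa>0$ so small that
\begin{equation}\label{kappa}
(K-3\kappa)\Bigl(\frac1{K+2\kappa}+c\Bigr)\ge1+a .
\end{equation}
Since $\lambda_1\le K$, there is $L$ such that $3^d\le e^{\kappa L}$ and $F=f^L$ satisfies $\int\ln\|DF\|\,d\mu<(K+\kappa)L$.

Let $\mathcal P$ be the partition into dyadic cubes of side $\rho_0$, and put $\Lambda(x)=\sup_{|z-x|\le\rho_0}\|DF(z)\|$. For small $\rho_0$,
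\[
\int\ln\Lambda\,d\mu<(K+\kappa)L,\qquad H(\xi_L|\xi_0\vee\mathcal P)<\kappa L .
\]
The second inequality holds because $H(\xi_L|\xi_0)$ is finite and the dyadic partitions increase to the whole $\sigma$-algebra.

Let $I(x)$ and $I'(x)$ be minus the logarithms of the conditional probabilities of the atom $\xi_L(x)$, given $\xi_0$ and given $\xi_0\vee\mathcal P$ respectively. By (P3) and (H2), $I$ has mean $KL$. The mean of $I'$ is less than $\kappa L$. By (H3), $F$ is ergodic. Birkhoff's theorem for $F$ and $F^{-1}$ gives a set $G$ with $\mu(G)\ge1-\beta$ and a constant $C_0$ such that, for $x\in G$, all integers $i\le0\le j$, and $t=(j-i)L$,
\begin{gather}
\sum_{l=i}^{j-1}I(F^lx)\ge(K-\kappa)t-C_0,\qquad
\sum_{l=i}^{j-1}I'(F^lx)\le\kappa t+C_0,\label{info}\\
\sum_{l=0}^{j-1}\ln\Lambda(F^lx)\le(K+\kappa)jL+C_0.\label{lip}
\end{gather}

\emph{One cube.} Let $Q$ be a dyadic cube of side $e^{-s}$ that contains a point $z\in G$. Put
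\[
j=\Bigl\lfloor\frac{s}{(K+2\kappa)L}\Bigr\rfloor,\qquad i=-\Bigl\lfloor\frac{cs}L\Bigr\rfloor,\qquad t=(j-i)L .
\]
If $s$ exceeds a constant $s_0$, then $|F^lx-F^lz|\le\rho_0$ for all $x\in Q$ and $i\le l\le j$. Indeed, for $l\le0$ the distance is at most $e^{-s+bcs}\le e^{-s/2}$. For $l>0$, induction and (\ref{lip}) bound it by $\exp(C_0-\kappa s/(K+2\kappa))$.

Call the sequence $(P_l)_{i\le l<j}$ of cells of $\mathcal P$ containing the points $F^lx$ the \emph{name} of $x$. The points of $Q$ then have at most $3^{d(j-i)}\le e^{\kappa t}$ names.

Fix a name and an atom of $\xi_{iL}$, with conditional measure $\nu'$. By (P3), this atom is, up to a null set, a countable union of atoms $Z$ of $\xi_{jL}$. Write $Z_l$ for the atom of $\xi_{lL}$ containing $Z$, and give $Z$ the weight
\[
\prod_{l=i}^{j-1}\nu'\bigl(Z_{l+1}\bigm|Z_l\cap F^{-l}P_l\bigr),
\]
where a factor is 0 if its condition has measure 0. Summing successively over $Z_j,Z_{j-1},\dots$ shows that the weights add up to at most 1.

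Suppose $Z$ contains a set of positive measure of points of $G$ with the given name. At such a point $x$, the weight of $Z$ equals $\exp(-\sum_lI'(F^lx))$, and $\nu'(Z)=\exp(-\sum_lI(F^lx))$. By (\ref{info}), there are at most $e^{\kappa t+C_0}$ such atoms, and each has measure at most $e^{-(K-\kappa)t+C_0}$.

Let $E_Q=\{\mu(G\cap Q|\xi_{jL})>0\}$. This set is $\xi_{jL}$-measurable and contains $G\cap Q$ up to a null set. Summing over the names and using (\ref{kappa}) gives
\begin{equation}\label{onecube}
\mu(E_Q|\xi_{iL})\le e^{2C_0-(K-3\kappa)t}\le Ce^{-(1+a)s}.
\end{equation}
For $s\le s_0$, take $i=j=0$ and $E_Q=\T^d$, and enlarge $C$.

\emph{Several cubes.} Let $Q_1,\dots,Q_m$ be dyadic cubes meeting $G$, with sides $e^{-s_k}\ge\varepsilon$. Since $s_k\le(1-\gamma)Kn$, one has $j_kL\le(1-\gamma)n$ and $-i_kL\le\gamma n$. The time intervals $[kn+i_kL,\,kn+j_kL]$ therefore lie in $[0,\infty)$ and follow one another without overlapping. Condition successively on $\xi_{kn+i_kL}$ for $k=m,\dots,1$, and apply (\ref{onecube}) to $f^{-kn}E_{Q_k}$. This proves (\ref{balls}) for dyadic cubes, of which there are countably many. Finally, a ball of radius $\rho\le1$ is covered by $3^d$ dyadic cubes with side in $[\rho,2\rho)$, and larger radii can be replaced by 1.
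\end{proof}

A measure of dimension greater than one has regular typical projections onto a line. The next lemma applies this principle to all $m$ samples at once, using the Fourier method of Kaufman (1968). Related results for typical smooth observables are due to Sauer and Yorke (1997).

\begin{lemma}\label{block}
Given $h_0\in C^r$, $m$ and $\beta>0$, there is $\sigma>0$ such that the following holds for all large $n$. There are an observable $h$ with $\|h-h_0\|_{C^r}\le\beta$ and a probability density $w\le1/\sigma$ such that the conditional density $q$ of $(Y_1,\dots,Y_m)$ given $\xi_0$ satisfies
\[
\E\|q-w^{\otimes m}\|_1\le8\beta .
\]
\end{lemma}

\begin{proof}
\emph{A random observable.} An ergodic measure of positive entropy has no atoms. By Section~\ref{bumps}, there is thus a grid, independent of $n$, whose cubes have measure at most $\beta/m^2$ and whose cores carry measure at least $1-\beta/m$. Take $G$ from Lemma~\ref{ball} with $\mu(G)\ge1-\beta/m$. Put
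\[
h(x)=h_0(x)+\sum_Q\psi_Q(x)\,v_Q\cdot(x-z_Q),
\]
where $z_Q$ is the centre of $Q$. The vectors $v_Q\in\mathbb R^d$ are independent and have a common smooth density. Its support is chosen so small that $\|h-h_0\|_{C^r}\le\beta$ always holds. Its Fourier transform is bounded by $C(1+|\cdot|)^{-2}$.

For each $m$-tuple $\mathbf Q$ of distinct cubes, let $U_{\mathbf Q}$ be the event that, for every $k$, the point $x_k$ lies in $G$ and in the core of $Q_k$. By mixing, the probability that two of $x_1,\dots,x_m$ share a cube is at most $\beta/2+o(1)$. The disjoint events $U_{\mathbf Q}$ therefore cover probability at least $1-3\beta$ for large $n$. Split $q=\sum_{\mathbf Q}q_{\mathbf Q}+q'$ accordingly, so that $\E\|q'\|_1\le3\beta$.

\emph{Small scales.} With $\nu=\mu(\cdot|\xi_0)$,
\[
\hat q_{\mathbf Q}(\omega)=\Psi(\omega)\prod_k\frac{\sin\varepsilon\omega_k}{\varepsilon\omega_k},\qquad
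\Psi(\omega)=\int_{U_{\mathbf Q}}e^{\mathrm i\sum_k\omega_kh(x_k)}\,d\nu .
\]
The vectors $v_{Q_k}$ are independent, so averaging over them gives
\[
\E_v|\Psi(\omega)|^2\le C\iint_{U_{\mathbf Q}\times U_{\mathbf Q}}\prod_k\bigl(1+|\omega_k|\,|x_k-x_k'|\bigr)^{-2}\,d\nu(x)\,d\nu(x').
\]
Put $R_k=\min\{\max(|\omega_k|,1),1/\varepsilon\}$. The $k$th factor is at most
\[
4\sum_{l\ge0}4^{-l}\,\mathbf 1\{|x_k-x_k'|\le2^l/R_k\}.
\]
All radii here are at least $\varepsilon$. Apply (\ref{balls}) for fixed $x'$, and sum the geometric series, which converge because $a<1$. The result is $\E_v|\Psi(\omega)|^2\le C\prod_kR_k^{-1-a}$.

In one variable, splitting the integral at $|\omega|=1/\varepsilon$ gives
\[
\int(1+|\omega|)^{a/2}R^{-1-a}\Bigl(\frac{\sin\varepsilon\omega}{\varepsilon\omega}\Bigr)^2d\omega\le C+C\varepsilon^{a/2}.
\]
Hence $\E_v\int|\omega|^{a/2}|\hat q_{\mathbf Q}|^2\,d\omega\le C$, uniformly in $n$ and $\nu$.

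Let $\chi$ be the uniform density on $[-\sigma,\sigma]$, with $\sigma\le1$. Its $m$-fold product satisfies $|1-\widehat{\chi^{\otimes m}}(\omega)|^2\le C(\sigma|\omega|)^{a/2}$. Plancherel's identity gives
\[
\E_v\|q_{\mathbf Q}-q_{\mathbf Q}*\chi^{\otimes m}\|_2^2\le C\sigma^{a/2}.
\]
These functions are supported in a fixed bounded set, and the number of tuples $\mathbf Q$ is fixed. By the Cauchy--Schwarz inequality, there is $\sigma>0$, independent of $n$, for which
\begin{equation}\label{small}
\E_v\E\|q-q*\chi^{\otimes m}\|_1\le6\beta+C\sigma^{a/4}\le7\beta .
\end{equation}

\emph{Large scales.} Put $w(y)=\int\chi(y-h(x))\,d\mu(x)$, so that $w\le1/\sigma$. Removing the errors $\eta_k$ changes $q*\chi^{\otimes m}$ by at most $m\varepsilon/\sigma$ in $L^1$, and turns it into
\[
\E\Bigl[\prod_k\chi(y_k-h(x_k))\Bigm|\xi_0\Bigr].
\]
For fixed $v$ and $y$, Lemma~\ref{mix} shows that this tends to $\prod_kw(y_k)$ in $L^1(\mu)$. Dominated convergence in $(v,y)$ gives $\E_v\E\|q*\chi^{\otimes m}-w^{\otimes m}\|_1\to0$. Together with (\ref{small}), this proves the required bound on average over $v$, and hence for some $v$.
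\end{proof}

\subsection{Masking below the critical length}

The blocks are joined by successive couplings, as in Ornstein (1974). The errors are then replaced by random bumps, a standard device of nonparametric testing (Ingster and Suslina, 2003). Since $\beta$ is arbitrary, it suffices to obtain a fixed multiple of $\beta$ in each estimate.

\begin{proof}[Proof of Theorem~\ref{mask}]
(i) Choose a $\xi_0$-measurable map $\pi$ with $\pi(x)\in\xi(x)$ almost everywhere. By (P2), there are $\lambda>0$ and $t_0$ such that, outside a set of measure $\beta$,
\begin{equation}\label{contract}
|f^{-t}x-f^{-t}\pi(x)|\le e^{-\lambda t}\quad\text{for all }t\ge t_0 .
\end{equation}
Fix integers $m'\ge K/\lambda$ and $m\ge m'/\beta$. Take $\sigma$, $h$ and $w$ from Lemma~\ref{block}.

Divide the indices $k=1,2,\dots$ alternately into blocks of length $m$ and gaps of length $m'$. Block $j\ge0$ begins with the first sample after time $T_j=j(m+m')n$. Denote its vector of measurements by $Y^{(j)}$. For every $N$, the gaps contain at most a fraction $\beta$ of the first $N$ indices.

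For $k$ in block $j$, put
\[
\tilde x_k=f^{kn-T_{j+1}}\pi(f^{T_{j+1}}x).
\]
This point is $\xi_{T_{j+1}}$-measurable. Since $T_{j+1}-kn\ge m'n$, inequality (\ref{contract}) gives $|x_k-\tilde x_k|\le e^{-Kn}$ throughout the block, with probability at least $1-\beta$.

Let $\tilde\eta_k$ be $\eta_k+h(x_k)-h(\tilde x_k)$, reduced modulo $2\varepsilon$ to $[-\varepsilon,\varepsilon)$. Given $x$, these variables are again independent and uniform, so they are independent of $x$. Put $\tilde Y_k=h(\tilde x_k)+\tilde\eta_k$. Then $\tilde Y_k=Y_k$ unless the reduction changes the value. Given $x$, this has probability at most $|h(x_k)-h(\tilde x_k)|/(2\varepsilon)$. Thus, for large $n$,
\begin{equation}\label{tilde}
\Pr(\tilde Y^{(j)}\ne Y^{(j)})\le\beta+Cme^{-\gamma Kn}\le2\beta .
\end{equation}

Let $\mathcal A_j$ be generated by $\xi_{T_j}$ and the variables $\tilde\eta_k$ of the earlier blocks. All earlier $\tilde Y^{(i)}$ are $\mathcal A_j$-measurable. The earlier $\tilde\eta_k$ are independent of the pair formed by $x$ and the errors of block $j$. Hence $Y^{(j)}$ has the same conditional law given $\mathcal A_j$ as given $\xi_{T_j}$.

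By invariance, Lemma~\ref{block} and (\ref{tilde}), the conditional law of $\tilde Y^{(j)}$ given $\mathcal A_j$ is at mean total variation distance at most $4\beta+2\beta$ from $w^{\otimes m}$. By convexity, the same bound holds when one conditions only on the earlier $\tilde Y^{(i)}$.

For $j=0,1,\dots$, couple the latter conditional law maximally with $w^{\otimes m}$, using fresh randomness each time. The resulting block $W^{(j)}$ has law $w^{\otimes m}$ given all earlier $\tilde Y^{(i)}$ and $W^{(i)}$, so the $W^{(j)}$ are independent. Moreover, $\Pr(W^{(j)}\ne Y^{(j)})\le8\beta$. Fill the gaps with independent variables of density $w$. The expected fraction of unequal entries is then at most $9\beta$.

(ii) Put $M=\lfloor\varepsilon^{-1/r}/n\rfloor$, take the grid of Section~\ref{bumps}, and set
\[
\varphi=\varepsilon\sum_Q\zeta_Q\psi_Q,
\]
where the $\zeta_Q$ are independent and uniform on $[-1,1)$. Then $\|\varphi\|_{C^r}\le C\varepsilon M^r\le Cn^{-r}$.

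Call an index $k\le N$ \emph{isolated} if $x_k$ lies in a core and none of $x_{k+1},\dots,x_N$ lies in the same cube. The assumption on $N$ gives $Nn\le M^{D''}$ for some $D''<D$ and all large $n$. By (H4), the probability that $k$ is not isolated is at most
\[
\beta+\mu\{\tau_{1/M}\le M^{D''}\}=\beta+o(1).
\]
Put $\eta_k=\varphi(x_k)$ for isolated $k$. For the other indices, draw $\eta_k$ independently and uniformly from $[-\varepsilon,\varepsilon)$.

The set of isolated indices depends only on $x$, and distinct isolated indices use distinct coefficients $\zeta_Q$. Given $x$, the $\eta_k$ are therefore independent and uniform, so part (i) applies to $h(x_k)+\eta_k$. This sequence equals $(h+\varphi)(x_k)$ at every isolated index. Hence the noise-free sequence is $(11\beta,\sigma)$-white for large $n$.
\end{proof}

\subsection{Masking without exceptional entries}

Theorem~\ref{mask} leaves a small fraction of entries uncontrolled. The following example removes them entirely, at the price of one unit of dimension. The map is not invertible, but the proof of Theorem~\ref{detect} did not use invertibility and applies to it as well.

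\begin{proposition}
Let $d\ge2$ and $f(x,z)=(2x,z+\Omega)$ on $\T\times\T^{d-1}$, with Lebesgue measure, so that $D=d$ and $K=\ln2$. Let $\Omega$ be badly approximable, that is, $\operatorname{dist}(t\Omega,\mathbb Z^{d-1})\ge c\,t^{-1/(d-1)}$ for some $c>0$ and all integers $t\ge1$. Fix $\gamma>0$ and suppose that $\ln N\le(1-\gamma)(D-1)Kn/r$. Then there are random observables, independent of the initial state and tending to $\cos2\pi x$ in $C^r$, for which $y_1,\dots,y_N$ are exactly independent and identically distributed when $n$ is large.
\end{proposition}

\begin{proof}
Divide $\T^{d-1}$ into cubes of side $1/M$, where $M=\lfloor2^{n/r}/n\rfloor$. Here let $\psi_Q$ equal 1 on $Q$ and vanish outside the concentric cube of triple size, with $\|\psi_Q\|_{C^r}\le CM^r$. Put
\[
\varphi(z)=2^{-n}\sum_Q\zeta_Q\psi_Q(z),\qquad h(x,z)=\cos2\pi(x+\varphi(z)),
\]
with $\zeta_Q$ independent and uniform on $[0,1)$. Then $\|\varphi\|_{C^r}\le Cn^{-r}$.

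The sampled points $z_1,\dots,z_N$ are separated by at least $c(Nn)^{-1/(d-1)}$, which exceeds $3/M$ for large $n$. Different values $\varphi(z_k)$ thus involve disjoint sets of coefficients. Also, $x_k=2^{-n}(x_{k+1}+l_k)$, where $l_k$ is uniform on $\{0,\dots,2^n-1\}$ and independent of $x_{k+1}$.

Condition on $z$, on $x_{k+1}$, and on all coefficients except that of the cube $Q$ containing $z_k$. This fixes $y_{k+1},\dots,y_N$. The quantity $x_k+\varphi(z_k)$ is then a constant plus $2^{-n}(l_k+\zeta_Q)$, which is uniform on $[0,1)$. Hence $y_k$ has the arcsine law and is independent of all later entries.
\end{proof}

\subsection{Relation to the numerical findings}

The condition of Eckmann and Ruelle (1992), used by Petkov (2013) to choose $N=10^4$, involves the dimension alone. The Corollary shows that no condition of this form can guarantee detection at all sampling steps. The quantity to be compared with $\ln N$ is $DK\Delta t/r$.

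This quantity can be evaluated from Table~1 of Petkov (2013), with the correlation dimension standing in for $D$. At $\Delta t=0.5$, the product $DK\Delta t$ is about 0.95 for the Lorenz system, and about 1.3 and 6.9 for the two Chang--Shirer regimes. No finite correlation dimension was found there for 0 of 3, 4 of 7 and 7 of 7 components, respectively. The two orderings agree. The comparison is only qualitative, since the theorems are asymptotic and (H2)--(H4) have not been established here for the Chang--Shirer system. It also does not explain the failures reported for strongly autocorrelated components at small steps.

Theorem~\ref{detect} needs none of (H2)--(H4). It applies, with $D=7$, to every ergodic measure with $K>0$ on a bounded Chang--Shirer attractor. It also applies to each of the seven components, whether or not that component yields an embedding. The equations and the components are infinitely differentiable, so $r$ can be taken as large as desired. For any $c>0$, a length $N\ge e^{c\Delta t}$ therefore suffices for all large $\Delta t$, provided the data have the stated accuracy. In this asymptotic sense, no component of that system is inherently unable to reveal its determinism.

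\section{Conclusions}

The masking of chaos by a large sampling step, previously observed for particular methods, has been shown to obey a sharp law valid for all methods. For a system satisfying (H1)--(H4), determinism is detectable when $K\Delta t$ is below both $(r/D)\ln N$ and $\ln(1/\varepsilon)$ by a fixed factor. When it exceeds either quantity by a fixed factor, observables arbitrarily close to any given one produce white noise, apart from an arbitrarily small fraction of the entries. The complexity of the system enters the critical length only through the product of its dimension and entropy.

The result has three limitations. It determines exponential rates as $\Delta t\to\infty$ and gives no numerical constants for a particular step. The test is an exhaustive search, and no efficient implementation is claimed. Finally, the sharp lower bound concerns tests that tolerate a small fraction of outliers. Without outliers, a lower bound has been proved here only for an explicit example, with $D-1$ in place of $D$.

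\section*{References}
\footnotesize
\begin{list}{}{\leftmargin=1em\itemindent=-1em\itemsep=0pt}
\item Ara\'ujo, V., Galatolo, S., Pacifico, M.J., 2014. Decay of correlations for maps with uniformly contracting fibers and logarithm law for singular hyperbolic attractors. Math. Z. 276, 1001.
\item Ara\'ujo, V., Melbourne, I., 2016. Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor. Ann. Henri Poincar\'e 17, 2975.
\item Ara\'ujo, V., Pacifico, M.J., Pujals, E., Viana, M., 2009. Singular-hyperbolic attractors are chaotic. Trans. Amer. Math. Soc. 361, 2431.
\item Bara\'nski, K., Gutman, Y., \'Spiewak, A., 2020. A probabilistic Takens theorem. Nonlinearity 33, 4940.
\item Barreira, L., Pesin, Ya., Schmeling, J., 1999. Dimension and product structure of hyperbolic measures. Ann. Math. 149, 755.
\item Brudno, A.A., 1983. Entropy and the complexity of the trajectories of a dynamical system. Trans. Moscow Math. Soc. 2, 127.
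\item Cencini, M., Falcioni, M., Olbrich, E., Kantz, H., Vulpiani, A., 2000. Chaos or noise: difficulties of a distinction. Phys. Rev. E 62, 427.
\item Choi, J., Chanu, A.L., Park, J.-M., 2026. Learning a quantitative criterion for distinguishing chaos from noise. arXiv:2608.07109.
\item Eckmann, J.-P., Ruelle, D., 1992. Fundamental limitations for estimating dimensions and Lyapunov exponents in dynamical systems. Physica D 56, 185.
\item Gaspard, P., Wang, X.-J., 1993. Noise, chaos, and $(\epsilon,\tau)$-entropy per unit time. Phys. Rep. 235, 291.
\item Ingster, Yu.I., Suslina, I.A., 2003. Nonparametric Goodness-of-Fit Testing Under Gaussian Models. Springer.
\item Kaufman, R., 1968. On Hausdorff dimension of projections. Mathematika 15, 153.
\item Kolmogorov, A.N., Tikhomirov, V.M., 1959. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. Uspekhi Mat. Nauk 14(2), 3.
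\item Ledrappier, F., Strelcyn, J.-M., 1982. A proof of the estimation from below in Pesin's entropy formula. Ergodic Theory Dynam. Systems 2, 203.
\item Ledrappier, F., Young, L.-S., 1985. The metric entropy of diffeomorphisms, Part I. Ann. Math. 122, 509.
\item Luo, C., Yang, D., 2026. The Bernoulli property of Sinai--Ruelle--Bowen measures for flows. arXiv:2604.25746.
\item Maldonado, A., 2025. Exponentially mixing SRB measures are Bernoulli. arXiv:2504.04044.
\item Olbrich, E., Kantz, H., 1997. Inferring chaotic dynamics from time-series: on which length scale determinism becomes visible. Phys. Lett. A 232, 63.
\item Ornstein, D.S., 1974. Ergodic Theory, Randomness, and Dynamical Systems. Yale University Press.
\item Ornstein, D.S., Weiss, B., 1991. Statistical properties of chaotic systems. Bull. Amer. Math. Soc. 24, 11.
\item Petkov, B.H., 2013. Detecting chaos in a complex system. arXiv preprint.
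\item Rissanen, J., 1978. Modeling by shortest data description. Automatica 14, 465.
\item Ruelle, D., 1978. An inequality for the entropy of differentiable maps. Bol. Soc. Bras. Mat. 9, 83.
\item Sauer, T., Yorke, J.A., 1997. Are the dimensions of a set and its image equal under typical smooth functions? Ergodic Theory Dynam. Systems 17, 941.
\item Saussol, B., 2006. Recurrence rate in rapidly mixing dynamical systems. Discrete Contin. Dyn. Syst. 15, 259.
\item Takens, F., 1981. Detecting strange attractors in turbulence. Lecture Notes in Math. 898, 366.
\item Tanweer, S., Khasawneh, F.A., 2026. Detecting stochasticity in discrete signals via nonparametric excursion theorem. arXiv:2601.06009.
\item Tucker, W., 2002. A rigorous ODE solver and Smale's 14th problem. Found. Comput. Math. 2, 53.
\item Werndl, C., 2009. Are deterministic descriptions and indeterministic descriptions observationally equivalent? Stud. Hist. Philos. Mod. Phys. 40, 232.
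\item Young, L.-S., 1982. Dimension, entropy and Lyapunov exponents. Ergodic Theory Dynam. Systems 2, 109.
\end{list}

\end{document}
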